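\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\title{An elementary proof of the positive trace gap theorem}
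\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom
\begin{abstract}
Bogachev showed that three properties of a lattice in $\PSL_2(\R)$ or $\PSL_2(\C)$ are equivalent: it is derived from an admissible quaternion algebra, its traces are uniformly separated, and its trace differences are not dense. His proof rests on Ratner's orbit closure theorem and on Margulis's commensurator criterion for arithmeticity. We prove the full theorem without either result, and without ergodic theory.

For cocompact lattices, their place is taken by a compactness argument with $2\times2$ matrices and by the pigeonhole principle along a geodesic. For lattices with cusps, a direct computation with parabolic elements suffices.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\F$ stands for $\R$ or $\C$. Given a lattice $\Gamma<\PSL_2(\F)$, let $T(\Gamma)$ be the set of traces of all matrices in $\SL_2(\F)$ that represent elements of $\Gamma$. Each trace occurs with both signs. The \emph{trace gap} is
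$$
\Gap(T(\Gamma))=\inf\{|s-t| \mid s,t\in T(\Gamma),\ s\ne t\}.
$$
We give a new proof of the following result.

\begin{theorem}[Bogachev {\cite[Theorem 1.1]{Bog}}]\label{thm:main}
For every lattice $\Gamma<\PSL_2(\F)$, these statements are equivalent:
\begin{enumerate}
\item $\Gamma$ is derived from an admissible quaternion algebra;
\item $\Gap(T(\Gamma))>0$;
\item $T(\Gamma)-T(\Gamma)$ is not dense in $\F$.
\end{enumerate}
When they hold and the center of the algebra has degree $n$ over $\Q$, the trace gap is at least $4^{1-n}$ for $\F=\R$ and at least $2^{2-n}$ for $\F=\C$.
\end{theorem}

The terminology is as follows. Let $k\subset\F$ be a number field, with $k\not\subset\R$ if $\F=\C$. A quaternion algebra $B/k$ with $B\otimes_k\F\cong M_2(\F)$ is \emph{admissible} if all archimedean places of $k$ other than the given one are real and $B$ ramifies at them. The group $\OO^1$ of norm-one elements of an order $\OO\subset B$ is then a lattice in $\SL_2(\F)$; see \cite[Chapter 8]{MR}. The lattices \emph{derived} from $B$ are the conjugates of finite-index subgroups of the groups $\OO^1/\{\pm I\}$.

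For Fuchsian groups, $(2)\Rightarrow(1)$ is a conjecture that Geninska and Leuzinger \cite{GL} credit to Sarnak. It is related to the bounded clustering of traces of arithmetic groups, found by Luo and Sarnak \cite{LS}, and to the conjectures of Sarnak \cite{Sarnak} and Schmutz \cite{Schmutz} that bounded clustering, or even linear growth of the trace set, forces arithmeticity. Geninska and Leuzinger settled the clustering conjecture for Fuchsian lattices with cusps. Hao \cite{Hao} treated both clustering and gaps for Fuchsian and Kleinian lattices with cusps. The cocompact case of Theorem~\ref{thm:main} and condition (3) are due to Bogachev. His paper also mentions proposed solutions of the conjectures of Sarnak and Schmutz, obtained with Kolpakov from an AI model. We have not seen that text and do not use it.

The substance of the theorem is $(3)\Rightarrow(1)$. Bogachev observes that $\tr(\gamma(I+g))$ is a difference of traces for all $\gamma,g$ in the lattice. He then invokes three results. Shah's theorem on double cosets, a consequence of Ratner's theorem \cite{Ratner}, shows that $I+g$ commensurates the lattice when it is invertible. Such elements make the commensurator nondiscrete, so Margulis's criterion \cite[Chapter IX]{Margulis} gives arithmeticity. Vinberg's theory of the invariant quaternion algebra then leads from arithmetic to derived.

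For cocompact lattices we keep Bogachev's observation and his proof of nondiscreteness, but use none of the three results. We verify Takeuchi's conditions on the traces directly, by means of two arguments of about a page each.

The first shows that $a$ commensurates $\Gamma$ unless $\tr(\Gamma a)$ is dense (Proposition~\ref{prop:double}). It uses minimal sets and polynomial divergence, a method due to Margulis \cite{MargulisOslo}. Shah \cite{Shah}, Benoist--Oh \cite{BO} and Lee--Oh \cite{LO} applied this method to classify orbit closures in related settings, and their results cover the density of double cosets of cocompact lattices. Our task is lighter. The trace is linear, so it is enough to find one affine line in $\overline{\Gamma a\Gamma}$. We need neither additional invariance of the minimal set nor density of horocycles.

The second argument is the main new ingredient (Proposition~\ref{prop:rigid}). Let $L$ be the fastest exponential rate at which a Galois conjugate of $\Gamma$ grows, relative to hyperbolic displacement. By the pigeonhole principle, every finite-index subgroup attains this rate up to a constant factor \emph{independent of the subgroup}. If $L>0$, this forces the whole commensurator to obey the same growth bound, and the Galois conjugation must be continuous on it. The conclusion is a case of Margulis's commensurator superrigidity, which is usually proved with measurable boundary maps \cite{Margulis} or generalized harmonic maps \cite{GKM}. The rate $L$ is modeled on the joint spectral radius \cite{RS,BW} and on Thurston's stretch factor \cite{Thurston}. We do not know of an earlier use of it for this purpose.

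For lattices with cusps we do not need the commensurator. As in \cite{Schmutz,GL,Hao}, we start from the arithmetic progressions that parabolic elements produce in the trace set. The companion theorem of \cite{Bog} on $\SL_d(\R)$, $d\ge3$, is not considered here.

\subsection*{Organization of the paper} Section~\ref{sec:prelim} lists the standard facts we assume, and proves Takeuchi's criterion and the statement on double cosets. Section~\ref{sec:proof} contains the growth argument, treats the cocompact and cusped cases, and deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $G=\SL_2(\F)$, and we replace $\Gamma$ by its preimage in $G$, so that $-I\in\Gamma$. Put
$$
T=\tr(\Gamma),\qquad k=\Q(T),\qquad
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad U=\{u_t\mid t\in\F\}.
$$
The \emph{commensurator} $C$ is the group of all $a\in G$ for which $\Gamma\cap a\Gamma a^{-1}$ has finite index in both $\Gamma$ and $a\Gamma a^{-1}$.

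\subsection{Lattices and quaternion algebras}\label{subsec:lattices}

We assume the following textbook facts; see \cite{MR,Morris}. The lattice $\Gamma$ is finitely generated and contains a loxodromic element. If it is not cocompact, then after conjugation $\{t\mid u_t\in\Gamma\}$ is a lattice in the additive group $\F$. Finally, Borel's density theorem says that in a finite-dimensional real representation of $G$, every $\Gamma$-invariant subspace is $G$-invariant.

In particular, $\Gamma$ is Zariski dense and spans $M_2(\F)$ over $\R$. It acts irreducibly on $\sltwo(\C)$, so $\Ad(\Gamma)$ spans $\End_\C(\sltwo(\C))$ by Burnside's theorem. Also, a nondiscrete subgroup of $G$ containing $\Gamma$ is dense, because the Lie algebra of its closure is a nonzero ideal.

The next criterion is due to Takeuchi \cite{Takeuchi}; see \cite[\S8.3]{MR} for Kleinian groups. We include its short proof. Field embeddings are applied to matrices entrywise.

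\begin{lemma}\label{lem:takeuchi}
The lattice $\Gamma$ is derived from an admissible quaternion algebra provided that
\begin{enumerate}
\item[(a)] all elements of $T$ are algebraic integers;
\item[(b)] every field embedding $\sigma:\C\to\C$ with $\sigma(\Gamma)$ unbounded restricts on $k$ to the identity or to complex conjugation.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $k$ is finitely generated and algebraic, so it is a number field. Let $\OO$ be the span of $\Gamma$ over its ring of integers $\OO_k$, and let $B=k\OO$. Take a basis $\gamma_1,\dots,\gamma_4\in\Gamma$ of $M_2(\F)$, with dual basis $\gamma_i^*$ for the form $\tr(xy)$. Since $\gamma=\sum_i\tr(\gamma\gamma_i)\gamma_i^*$, the ring $\OO$ lies between $\bigoplus\OO_k\gamma_i$ and $\bigoplus\OO_k\gamma_i^*$. Hence $B\otimes_k\F=M_2(\F)$, so $B$ is a quaternion algebra and $\OO$ is an order. If $\F=\C$, then $k\not\subset\R$, because $\Gamma$ spans $M_2(\C)$ over $\R$.

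Any other archimedean place of $k$ is induced by some $\sigma:\C\to\C$, and by (b) the group $\sigma(\Gamma)$ is conjugate into $\SU(2)$. So the place is real, and $B\otimes_{k,\sigma}\R$ is the real span of $\SU(2)$, namely Hamilton's quaternions. Thus $B$ is admissible. The lattice $\Gamma$ lies in the discrete group $\OO^1$ and therefore has finite index in it.
\end{proof}

\subsection{Double cosets and traces}

\begin{proposition}\label{prop:double}
Let $\Gamma$ be cocompact and let $a\in G$. If $\tr(\Gamma a)$ is not dense in $\F$, then $a\in C$.
\end{proposition}

\begin{proof}
Let $E=\overline{\Gamma a\Gamma}$. As $\tr(\gamma a\gamma')=\tr(\gamma'\gamma a)$, we have $\tr(E)\ne\F$. It suffices to show that $E$ is discrete. Indeed, $E/\Gamma$ is then finite, so $\Gamma\cap a\Gamma a^{-1}$ has finite index in $\Gamma$, and also in $a\Gamma a^{-1}$ by equality of covolumes.

Suppose that the set $E'$ of accumulation points of $E$ is nonempty. In the compact space $G/\Gamma\times G/\Gamma$, let $X$ and $X'$ consist of the pairs $(x\Gamma,y\Gamma)$ with $x^{-1}y$ in $E$ and in $E'$, respectively. Both sets are closed and invariant under the diagonal action of $G$. By Zorn's lemma, there is a minimal nonempty closed set $Z\subset X'$ invariant under the diagonal action of $U$. Fix $z=(x\Gamma,y\Gamma)\in Z$ and put $S=xEy^{-1}$. Then $I$ is an accumulation point of $S$, and
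\begin{equation}\label{eq:S}
(g,h)z\in X\iff g^{-1}h\in S.
\end{equation}
For $u\in U$, the set $\{z'\in Z\mid (I,u)z'\in X\}$ is closed, and it is invariant because $U$ is abelian. So by minimality
\begin{equation}\label{eq:minimal}
(I,u)Z\cap X\ne\emptyset\implies (I,u)Z\subset X.
\end{equation}

\step{Step 1: there are $g,h$ arbitrarily close to $I$ such that $(g,h)z\in Z$ and $g$ is not upper triangular.}
The limit points of $(u_t,u_t)z$ as $|t|\to\infty$ form a nonempty closed invariant subset of $Z$, so $z$ is one of them. Thus $(u_{t_n},u_{t_n})z=(g_n,h_n)z$ with $|t_n|\to\infty$ and $g_n,h_n\to I$. For large $n$, the matrix $g_n^{-1}u_{t_n}$ is a nontrivial element of $x\Gamma x^{-1}$. If infinitely many $g_n$ were upper triangular, the corresponding matrices $g_n^{-1}u_{t_n}$ would be upper triangular with diagonal entries tending to $1$. Their conjugates by suitable diagonal matrices would then tend to $I$. But $G/\Gamma$ is compact, so some neighborhood of $I$ contains no nontrivial element of any conjugate of $\Gamma$.

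\step{Step 2: $I$ is a limit of elements of $S\setminus U$.}
Take $s\in S\setminus\{I\}$ close to $I$, and suppose that $s\in U$. With $g,h$ as in Step~1, \eqref{eq:S} and \eqref{eq:minimal} show that $g^{-1}h$ and $g^{-1}sh$ lie in $S$. Both are close to $I$. They cannot both lie in $U$, since $g^{-1}sg\notin U$ when $g$ is not upper triangular.

\step{Step 3: there is a nonconstant polynomial $q$ with $(I,u_{q(t)})z\in X$ for all $t\in\F$.}
Let $s_n=\left(\begin{smallmatrix}a_n&b_n\\c_n&d_n\end{smallmatrix}\right)\in S\setminus U$ tend to $I$. For large $n$ the numbers $d_n-a_n$ and $c_n$ are not both zero, and we define $r_n>0$ by $\max\{|d_n-a_n|r_n,|c_n|r_n^2\}=1$. Then $r_n\to\infty$ and $c_nr_n\to0$. Along a subsequence, we have for all $t\in\F$
$$
u_{r_nt}\,s_n\,u_{-r_nt}=
\begin{pmatrix}
a_n+c_nr_nt&b_n+(d_n-a_n)r_nt-c_nr_n^2t^2\\
c_n&d_n-c_nr_nt
\end{pmatrix}\longrightarrow u_{q(t)},
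$$
where $q$ is a nonconstant polynomial. Fix $t$ and put $z_n=(u_{r_nt},u_{r_nt})z\in Z$. Then
$$
(I,u_{r_nt}\,s_n\,u_{-r_nt})z_n=(u_{r_nt},u_{r_nt})(I,s_n)z\in X.
$$
Passing to a limit point of the $z_n$, we see that $(I,u_{q(t)})Z$ meets $X$. Now apply \eqref{eq:minimal}.

\step{Step 4: $E$ contains a line $x^{-1}Uy'$ with $y'\in G$.}
If $\F=\C$, then $q$ is surjective and we take $y'=y$. If $\F=\R$, then $q(\R)$ contains a half-line. Let $t_n$ go to infinity along it so that $u_{t_n}y\Gamma$ converges, say to $y'\Gamma$. For each $t\in\R$ we have $t+t_n\in q(\R)$ for large $n$, and hence $(x\Gamma,u_ty'\Gamma)\in X$.

\smallskip
Since $\Gamma$ spans $M_2(\F)$, the affine function $t\mapsto\tr(\gamma x^{-1}u_ty')$ is nonconstant for some $\gamma\in\Gamma$. Therefore $\tr(E)=\F$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Growth of Galois conjugates}

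Let $K$ be $\C$ or one of the fields $\C_p$, the completed algebraic closure of $\Q_p$. Fix a field embedding $\sigma:\C\to K$, with no continuity assumed, and put
$$
\|x\|=\sum_{i,j}|\sigma(x_{ij})|\qquad(x\in M_2(\C)).
$$
This function is submultiplicative, and $\|g^{-1}\|=\|g\|\ge1$ for $g\in G$. We write $A\ll A'$ if $A\le\kappa A'$ for a constant $\kappa$ that depends \emph{only on $\Gamma$ and $\sigma$}.

\begin{lemma}\label{lem:norms}
There is a finite set $F\subset\Gamma$ such that, for all $g,h\in G$,
\begin{align}
\|g\|&\ll\max_{\delta\in F}|\sigma(\tr g\delta)|,\label{eq:n1}\\
\|h\|&\ll1+\|h-h^{-1}\|,\label{eq:n2}\\
\|g\|^2\,\|h-h^{-1}\|&\ll\max_{\delta\in F}\|g\delta h\delta^{-1}g^{-1}\|.\label{eq:n3}
\end{align}
\end{lemma}

\begin{proof}
Choose $F$ so that it spans $M_2(\C)$ and $\Ad(F)$ spans $\End_\C(\sltwo(\C))$. The entries of $g$ are fixed linear combinations of the numbers $\tr g\delta$, which gives \eqref{eq:n1}. The traceless matrix $x=h-h^{-1}$ satisfies $2h=x+(\tr h)I$ and $(\tr h)^2=4-\det x$, which gives \eqref{eq:n2}.

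Write $x=\sum x_je_j$ in the standard basis of $\sltwo(\C)$. Each $x_je_i$ is a linear combination of the matrices $\delta x\delta^{-1}$, with coefficients independent of $x$. Conjugating by $g$, we obtain
$$
|\sigma(x_j)|\,\|ge_ig^{-1}\|\ll\max_{\delta\in F}\|g\delta x\delta^{-1}g^{-1}\|\le2\max_{\delta\in F}\|g\delta h\delta^{-1}g^{-1}\|.
$$
Up to sign, the square of each entry of $g$ is an entry of some $ge_ig^{-1}$. This proves \eqref{eq:n3}.
\end{proof}

\begin{proposition}\label{prop:rigid}
Suppose that $\Gamma$ is cocompact, that $C$ is dense in $G$, and that $\sigma(\Gamma)$ is unbounded. Then $K=\C$, and the restriction of $\sigma$ to the set $\{(\tr c)^2\mid c\in C\}$ is the identity or complex conjugation.
\end{proposition}

\begin{proof}
Fix a point $o$ of the hyperbolic plane or space on which $G$ acts, and put $\ell(g)=d(o,go)$. Then $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. Choose $R$ so that every point is within distance $R$ of $\Gamma o$.

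\step{Step 1: the growth rate.}
Let $m(r)=\max\{\log\|\gamma\|\mid\gamma\in\Gamma,\ \ell(\gamma)\le r\}$. If $\ell(\gamma)\le r+r'$, then approximating a point of the segment $[o,\gamma o]$ by an orbit point gives $\gamma=\alpha\alpha'$ in $\Gamma$ with $\ell(\alpha)\le r+R$ and $\ell(\alpha')\le r'+R$. So $m(r+r')\le m(r+R)+m(r'+R)$, and the nondecreasing function $r\mapsto m(r+2R)$ is subadditive. By Fekete's lemma, $m(r)/r$ has a finite limit $L\ge0$ as $r\to\infty$, and
\begin{equation}\label{eq:lower}
m(r+2R)\ge Lr\qquad(r>0).
\end{equation}
An eigenvalue $\mu$ of $\gamma\in\Gamma$ satisfies $|\sigma(\mu)|^n\le\|\gamma^n\|\le e^{m(n\ell(\gamma))}$ for all $n\ge1$, so $|\sigma(\mu)|\le e^{L\ell(\gamma)}$. Thus $|\sigma(\tr\gamma)|\le2e^{L\ell(\gamma)}$, and \eqref{eq:n1} yields
\begin{equation}\label{eq:upper}
\|\gamma\|\ll e^{L\ell(\gamma)}\qquad(\gamma\in\Gamma).
\end{equation}
As $\sigma(\Gamma)$ is unbounded, $L>0$.

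\step{Step 2: every finite-index subgroup $\Delta<\Gamma$ contains elements $\beta$ with $\ell(\beta)$ arbitrarily large and $\|\beta\|\gg e^{L\ell(\beta)}$, the constant being independent of $\Delta$.}
By \eqref{eq:lower}, there are $\gamma\in\Gamma$ with $\ell(\gamma)$ arbitrarily large and $\|\gamma\|\gg e^{L\ell(\gamma)}$. Cut $[o,\gamma o]$ into $N=[\Gamma:\Delta]$ equal parts, and choose $\alpha_0,\dots,\alpha_N\in\Gamma$ with $\alpha_io$ within distance $R$ of the $i$th division point. By the pigeonhole principle, $\beta=\alpha_i^{-1}\alpha_j\in\Delta$ for some $i<j$. Put $\alpha=\alpha_i$ and $\alpha'=\alpha_j^{-1}\gamma$. Then
$$
\gamma=\alpha\beta\alpha',\qquad
\ell(\alpha)+\ell(\beta)+\ell(\alpha')\le\ell(\gamma)+4R,\qquad
\ell(\beta)\ge\ell(\gamma)/N-2R.
$$
Applying \eqref{eq:upper} to $\alpha$ and $\alpha'$, we find
$$
\|\beta\|\ge\frac{\|\gamma\|}{\|\alpha\|\,\|\alpha'\|}\gg e^{L(\ell(\gamma)-\ell(\alpha)-\ell(\alpha'))}\gg e^{L\ell(\beta)}.
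$$

\step{Step 3: $\|c\|\ll e^{L\ell(c)}$ for all $c\in C$.}
The elements $\beta\in\Gamma$ with $c\delta\beta\delta^{-1}c^{-1}\in\Gamma$ for all $\delta\in F$ form a subgroup of finite index. Choose $\beta$ in it by Step~2. Since $L>0$, we may take $\|\beta\|$ so large that \eqref{eq:n2} gives $\|\beta\|\ll\|\beta-\beta^{-1}\|$. By \eqref{eq:n3} and \eqref{eq:upper},
$$
\|c\|^2e^{L\ell(\beta)}\ll\|c\|^2\,\|\beta-\beta^{-1}\|\ll\max_{\delta\in F}\|c\delta\beta\delta^{-1}c^{-1}\|\ll e^{2L\ell(c)}e^{L\ell(\beta)}.
$$
Cancelling $e^{L\ell(\beta)}$ proves the claim.

\step{Step 4: continuity.}
Let $c_n\in C$ tend to $I$. For fixed $\gamma\in\Gamma$ and $\delta\in F$, the elements $\gamma\delta c_n\delta^{-1}\gamma^{-1}$ of $C$ also tend to $I$. So \eqref{eq:n3} and Step~3 give
$$
\|\gamma\|^2\limsup_{n\to\infty}\|c_n-c_n^{-1}\|\ll1.
$$
As $\|\gamma\|$ is unbounded, $\|c_n-c_n^{-1}\|\to0$. The numbers $\|c_n\|$ are bounded by Step~3, and $cxc^{-1}-x=\frac12[c-c^{-1},x]\,c^{-1}$ for any matrices $c,x$ with $\det c=1$. Hence the homomorphism
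$$
\rho:C\to\Aut(\sltwo(K)),\qquad \rho(c)=\Ad\sigma(c),
$$
is continuous. If $c_n\in C$ converges in $G$, then $\rho(c_n)$ is bounded by Step~3, and it is a Cauchy sequence because $\rho(c_j)-\rho(c_n)=\rho(c_n)(\rho(c_n^{-1}c_j)-1)$. Since $K$ is complete and $C$ is dense, $\rho$ extends to a continuous homomorphism on $G$. It is nontrivial, as $\Gamma$ is not central.

The group $G$ is connected and $\C_p$ is totally disconnected, so $K=\C$. The differential of $\rho$ is then a nonzero homomorphism of real Lie algebras $\sltwo(\F)\to\sltwo(\C)$. Up to an inner automorphism, the only such maps are $x\mapsto x$ and $x\mapsto\bar x$. So $\rho$ is conjugate to $g\mapsto\Ad g$ or to $g\mapsto\Ad\bar g$. The proposition now follows from $\tr\Ad c=(\tr c)^2-1$.
\end{proof}

\subsection{Cocompact lattices}

Both families of matrices used in the next proof come from \cite[\S3.1]{Bog}.

\begin{proposition}\label{prop:compact}
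If $\Gamma$ is cocompact and $T-T$ is not dense in $\F$, then conditions \textup{(a)} and \textup{(b)} of Lemma~\ref{lem:takeuchi} hold.
\end{proposition}

\begin{proof}
For $\alpha,\beta,\gamma\in\Gamma$ we have $\tr(\gamma(\alpha+\beta))=\tr(\gamma\alpha)-\tr(-\gamma\beta)\in T-T$. So Proposition~\ref{prop:double} shows that
\begin{equation}\label{eq:sum}
\frac{\alpha+\beta}{\sqrt{\det(\alpha+\beta)}}\in C
\end{equation}
whenever $\det(\alpha+\beta)$ is a nonzero square in $\F$.

Conjugate $\Gamma$ so that it contains $h=\operatorname{diag}(\lambda,\lambda^{-1})$ with $|\lambda|>1$. By Zariski density, some $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ has $ac\ne0$. If $\F=\R$, choose its sign so that $a>0$. Then
$$
\lambda^{-n}(h^n\gamma+h^{-n})=
\begin{pmatrix}a+\lambda^{-2n}&b\\c\lambda^{-2n}&1+d\lambda^{-2n}\end{pmatrix}
\longrightarrow\begin{pmatrix}a&b\\0&1\end{pmatrix}.
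$$
Rescaling to determinant one, we get elements of $C$ that are not upper triangular and converge to an upper triangular element of $G$. Thus $C$ is not discrete, and so it is dense.

Let $g\in\Gamma$ have trace $t$ with $\re t\ge0$. By \eqref{eq:sum}, the matrix $(I+g)/\sqrt{t+2}$ lies in $C$, and the square of its trace is $t+2$. Since $T=-T$, these numbers generate $k$. Proposition~\ref{prop:rigid} therefore gives (b).

If some trace is not an algebraic integer, then neither is one of the corresponding eigenvalues $\mu$. Whether $\mu$ is algebraic or transcendental, there are a prime $p$ and an embedding $\sigma:\Q(\mu)\to\C_p$ with $|\sigma(\mu)|>1$. It extends to $\C$, since $\C_p$ is algebraically closed and has the cardinality of $\C$. Then $\sigma(\Gamma)$ is unbounded, contrary to Proposition~\ref{prop:rigid}. This proves (a).
\end{proof}

\subsection{Lattices with cusps}

\begin{proposition}\label{prop:cusp}
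If $\Gamma$ is not cocompact and $T-T$ is not dense in $\F$, then $k$ is $\Q$ or an imaginary quadratic field, and $T\subset\OO_k$. In particular, conditions \textup{(a)} and \textup{(b)} of Lemma~\ref{lem:takeuchi} hold.
\end{proposition}

\begin{proof}
Conjugate $\Gamma$ so that $\Omega=\{\omega\mid u_\omega\in\Gamma\}$ is a lattice in $\F$, and let $\Omega^*=\{z\in\F\mid\re(z\Omega)\subset\Z\}$ be the dual lattice. Write $c(\gamma)$ for the lower-left entry of $\gamma$. Put $\Sigma=c(\Gamma)$ and fix $c_0\in\Sigma\setminus\{0\}$. We use three identities:
\begin{gather}
\tr(u_\omega\gamma)=\tr\gamma+\omega\,c(\gamma),\label{eq:c1}\\
c(\gamma u_\omega\gamma^{-1})=-\omega\,c(\gamma)^2,\label{eq:c2}\\
(\tr g)\,c(\gamma)=c(g\gamma)+c(g^{-1}\gamma).\label{eq:c3}
\end{gather}
Our aim is to show that $\Sigma$ generates a lattice in $\F$.

Take an open ball disjoint from $T-T$, and let $W$ be its image in the torus $\F/c_0\Omega$. By the Weierstrass approximation theorem, there is a real trigonometric polynomial $P$ on this torus that has positive mean and is negative outside $W$. Its nonconstant terms are multiples of characters $e^{2\pi i\re(\xi z)}$, where $\xi$ runs over a finite set $\Xi\subset c_0^{-1}\Omega^*\setminus\{0\}$.

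Let $c\in\Sigma$, and let $H$ be the closure of the image of $c\Omega$ in the torus. By \eqref{eq:c1}, a translate of $c\Omega+c_0\Omega$ lies in $T-T$. So $P$ is negative on some coset of $H$, and its average over this coset differs from its mean. Characters that are nontrivial on $H$ average to zero over the coset. Hence one of the characters above is trivial on $H$, that is, $\xi c\in\Omega^*$ for some $\xi\in\Xi$. We have shown that
\begin{equation}\label{eq:cover}
\Sigma\subset\bigcup_{\xi\in\Xi}\xi^{-1}\Omega^*.
\end{equation}

Put $V=\Q\Omega$ and $V^*=\Q\Omega^*$. The set $k_0=\{z\in\F\mid zV\subset V\}$ is a field, and it also preserves $V^*$. If $\F=\R$, then $k_0=\Q$. We claim that $k_0$ is imaginary quadratic if $\F=\C$. For nonzero $c\in\Sigma$, identity \eqref{eq:c2} gives $c^2\Omega\subset\Sigma$. A rational vector space is not a finite union of proper subspaces, so \eqref{eq:cover} gives $c^2V=\xi^{-1}V^*$ for some $\xi\in\Xi$. Thus the numbers $c^2$ lie in finitely many cosets of $k_0^\times$. They have infinitely many arguments, because $\Sigma\supset c_0^2\Omega$. Hence $k_0\not\subset\R$, and the claim follows since $[k_0:\Q]\le\dim_\Q V=2$.

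In both cases $V^*$ is one-dimensional over $k_0$. It contains $\xi c_0$, so $\xi^{-1}V^*=k_0c_0$ for all $\xi\in\Xi$. The finitely many lattices in \eqref{eq:cover} are therefore commensurable, and $\Sigma$ generates a lattice $M\subset k_0c_0$. By \eqref{eq:c3}, every $t\in T$ satisfies $tM\subset M$. So $t$ lies in $k_0$ and is an algebraic integer.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
If (3) holds, then Proposition~\ref{prop:compact} or Proposition~\ref{prop:cusp} applies, and Lemma~\ref{lem:takeuchi} gives (1). If (2) holds, then $0$ is isolated in $T-T$, which gives (3).

The rest is the usual norm estimate; compare \cite{LS,Bog}. Suppose that $\Gamma\subset\OO^1$, where $\OO$ is an order in an admissible algebra whose center has degree $n$. Put $e=\dim_\R\F$. Traces are algebraic integers in the center, and each of the $n-e$ ramified real embeddings sends them into $[-2,2]$. For distinct $s,t\in T$, the norm of $s-t$ is a nonzero rational integer, so
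$$
1\le|s-t|^e\,4^{\,n-e}.
$$
Thus $|s-t|\ge4^{1-n}$ when $e=1$, and $|s-t|\ge2^{2-n}$ when $e=2$. This proves $(1)\Rightarrow(2)$ together with the stated bounds.
\end{proof}

\begin{remark}
Density of the commensurator controls only squares of traces. This is to be expected, since the commensurator is dense for every arithmetic lattice, derived or not. Under condition (3), the traces of $\Gamma$ are themselves squares of traces in $C$, up to sign and a shift by $2$. For this reason the proof reaches derived lattices without first establishing arithmeticity.
\end{remark}

\end{document}
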